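\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\OO}{\mathcal O}
\newcommand{\zz}{\mathbf z}

\begin{document}

\title[Cohen-Macaulay blow-ups]{A short proof of the H\`a--Trung bounds for arithmetically Cohen-Macaulay blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the coordinate rings $k[(I^e)_c]$ of the blow-up $Y$ of $\Proj R$ along an ideal $I$ generated in degrees at most $d(I)$. Suppose that $Y$ is equidimensional and Cohen-Macaulay, $H^0(Y,\OO_Y)=k$, and $H^i(Y,\OO_Y)=0$ for $0<i<\dim Y$. H\`a and Trung found invariants $\varepsilon$ and $e_0$ such that $k[(I^e)_c]$ is Cohen-Macaulay whenever $c>d(I)e+\varepsilon$ and $e>e_0$. We give a shorter proof, with the same hypotheses and the same invariants. An elementary lemma on torsion in local cohomology replaces the computation of higher direct images and the Leray spectral sequence. With one more short exact sequence, it also gives their theorem on the Rees algebras $R[(I^e)_ct]$, without Hyry's criterion for bi-graded algebras.
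\end{abstract}
\maketitle

\section*{Introduction}

\noindent A blow-up of a projective scheme provides an arithmetic Macaulayfication when one of its homogeneous coordinate rings is Cohen-Macaulay. There is a natural two-parameter family of such rings to try. Take a standard graded algebra $R$ over a field $k$ and a homogeneous ideal $I$ of positive height, and write $d(I)$ for the largest degree of a minimal generator of $I$. If $\pi:Y\to X=\Proj R$ is the blow-up along $I$, then $k[(I^e)_c]$ is a coordinate ring of $Y$ for all $e\ge1$ and $c>d(I)e$.

Cutkosky and Herzog \cite{che} proved in several cases that these rings are Cohen-Macaulay once $c$ exceeds a linear function of $e$, and asked how generally this happens. H\`a and Trung \cite{ht} settled the question. Two conditions are necessary:
\begin{itemize}
\item the scheme $Y$ is Cohen-Macaulay and of pure dimension;
\item $H^0(Y,\OO_Y)=k$, and $H^i(Y,\OO_Y)=0$ for $0<i<\dim Y$.
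\end{itemize}
Their main theorem says that, under these conditions, $k[(I^e)_c]$ is Cohen-Macaulay for $c>d(I)e+\varepsilon$ and $e>e_0$. Here $\varepsilon$ and $e_0$ are defined through the local cohomology of $S=R[It]$ and of its canonical module. Our first aim is a short proof of this result (Theorem \ref{main}).

Our second aim is to do the same for their companion theorem on the truncated Rees algebras $R[(I^e)_ct]$ (Theorem \ref{truncated}). Its proof in \cite{ht}, like the earlier work \cite{cha}, builds on Hyry's study of bi-graded Cohen-Macaulay algebras \cite{hy}. It first estimates two bi-graded $a$-invariants and then applies Hyry's criterion. We need neither step: it is enough to embed the truncated algebra in a Veronese subring of $S$.

Our approach is as follows. In \cite{ht}, the cohomology of $k[(I^e)_c]$ is moved to $Y$, then to $X$, and finally to $R$. The middle step takes a stalkwise computation of higher direct images, the projection formula and the Leray spectral sequence; see also \cite{bht}. We replace this whole passage by one natural map. Put $\mm=R_+$ and $\fa=\mm S_+$. The ideal $\fa$ lies in $\mm S$ and agrees with $S_+$ away from $V(\mm)$. Because of these two facts, local cohomology with support in $\fa$ equals local cohomology with support in $\mm$ in all $t$-degrees above $e_0$ (Proposition \ref{compare}). The finiteness of $\varepsilon$, which \cite{ht} takes from \cite{tw}, is proved directly. Apart from textbook commutative algebra and \v Cech cohomology, the only theorem we quote is Serre duality.

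Several ingredients come from earlier work. The separate treatment of positive, zero and negative degrees, with Serre duality for the last, is kept from \cite{ht}. The description of $k[(I^e)_c]$ as a diagonal of $S$ is due to \cite{stv,chtv}. The closest algebraic precedent is the thesis of Lavila-Vidal \cite[Proposition 2.1.3 and Corollary 2.3.5]{lv}. She gives a Mayer-Vietoris sequence for diagonals, and identifies the positive part of the local cohomology of $k[(I^e)_c]$ with that of the powers of $I$ when $e$ exceeds a global $a^*$-invariant of $S$. Asking for torsion instead of vanishing is what reaches the projective invariant of \cite{ht}. The torsion lemma itself is a standard kind of argument (compare \cite[Lemma 2.3]{hy}), and the resolution argument for $\varepsilon$ follows \cite{cht,k,ch}.

Section 1 defines the invariants and proves the comparison. Section 2 treats the rings $k[(I^e)_c]$, and Section 3, which is not needed for the main theorem, treats the rings $R[(I^e)_ct]$. General background can be found in \cite{bs,bh,har}.

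\section{$a^*$-invariants and torsion}

\noindent We compute local cohomology by the \v Cech complex
$$0\to F\to\bigoplus_i F[1/b_i]\to\bigoplus_{i<j}F[1/b_ib_j]\to\cdots$$
on any elements $b_i$ which generate the supporting ideal up to radical. A module is {\it $\mm$-torsion} if each of its elements is killed by a power of the ideal $\mm$.

\begin{Lemma}\label{torsion}
Let $S$ be a noetherian $\mathbb N$-graded ring, $\fb\subseteq S$ a homogeneous ideal, $\mm\subseteq S_0$ an ideal, $F$ a graded $S$-module and $n$ an integer. If $H^i_\fb(F)_n$ is $\mm$-torsion for all $i$, then the natural map
$$H^i_{\fb+\mm S}(F)_n\longrightarrow H^i_\fb(F)_n$$
is bijective for all $i$.
\end{Lemma}

\begin{proof}
Adjoining an element $x\in\mm$ to the \v Cech complex gives the exact sequence
$$H^{i-1}_\fb(F)[1/x]\to H^i_{\fb+(x)}(F)\to H^i_\fb(F)\to H^i_\fb(F)[1/x].$$
In degree $n$ the outer terms vanish, so the middle map is bijective. In particular, $\fb+(x)$ again satisfies the hypothesis. Adjoin the generators of $\mm$ one at a time.
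\end{proof}

From now on, $R$ is a standard graded algebra over a field $k$, $\mm=R_+$, and $I$ is a homogeneous ideal of positive height. We assume $\dim R\ge1$, as the hypotheses of both theorems imply. Let $S=R[It]$, let $\pi:Y\to X=\Proj R$ be the blow-up along $I$, and put $D=\dim Y$. Then $\dim R=D+1$ and $\dim S=D+2$.

Choose a basis $x_1,\dots,x_r$ of $R_1$ and minimal homogeneous generators $f_1,\dots,f_q$ of $I$. Put $d_j=\deg f_j$, $d=d(I)=\max d_j$ and $y_j=f_jt$. In the bi-gradation $S_{(m,n)}=(I^n)_mt^n$ we have $\deg x_i=(1,0)$ and $\deg y_j=(d_j,1)$. For a bi-graded module $F$, we write $F_n$ for the graded $R$-module $\bigoplus_mF_{(m,n)}$. We shall work with the ideals
$$S_+=(y_1,\dots,y_q),\qquad \fa=\mm S_+=(x_iy_j\mid 1\le i\le r,\ 1\le j\le q).$$

The {\it projective $a^*$-invariant} of a finitely generated bi-graded $S$-module $F$ is
$$a_X^*(F)=\sup\{n\mid H^i_{S_+}(F)_n\text{ is not $\mm$-torsion for some }i\}.$$
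In \cite{ht} it is defined as the largest $n$ such that $H^i_{(S_{(\pp)})_+}(F_{(\pp)})_n\ne0$ for some $i$ and some $\pp\in X$. The definitions agree, because local cohomology commutes with localization, and a graded $R$-module is $\mm$-torsion exactly when its homogeneous localizations at all points of $X$ vanish. We have $a_X^*(F)<\infty$, since $H^i_{S_+}(F)_n=0$ for $n\gg0$ \cite[15.1.5]{bs}.

\begin{Proposition}\label{compare}
Suppose that $H^i_{S_+}(F)_n$ is $\mm$-torsion for all $i$, as is the case for $n>a_X^*(F)$. Then the natural map
$$H^i_\mm(F_n)=H^i_{\mm S}(F)_n\longrightarrow H^i_\fa(F)_n$$
is an isomorphism of graded $R$-modules for all $i$.
\end{Proposition}

\begin{proof}
The ideals $\fa$ and $S_+$ become equal when any one of $x_1,\dots,x_r$ is inverted. Hence the modules $H^i_\fa(F)_n$ are $\mm$-torsion too. Apply Lemma \ref{torsion}, noting that $\fa+\mm S=\mm S$.
\end{proof}

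For a graded $R$-module $E$, put $a_i(E)=\sup\{m\mid H^i_\mm(E)_m\ne0\}$ and $a^*(E)=\max_ia_i(E)$. To bound these numbers for $E=F_n$, present $S$ as a quotient of the bi-graded polynomial ring $B=k[\xi_1,\dots,\xi_r,\eta_1,\dots,\eta_q]$ by $\xi_i\mapsto x_i$, $\eta_j\mapsto y_j$.

\begin{Lemma}\label{linear}
For every finitely generated bi-graded $S$-module $F$, the function $a^*(F_n)-dn$ is bounded above.
\end{Lemma}

\begin{proof}
Compute local cohomology over $k[\xi]$, and allow $F$ to be any finitely generated bi-graded $B$-module. Since $B_n$ is free over $k[\xi]$ with generators of degree at most $dn$, the claim holds for free modules. An exact sequence $0\to F'\to L\to F\to0$ with $L$ free gives $a^*(F_n)\le\max\{a^*(L_n),a^*(F'_n)\}$. Now use induction on the projective dimension.
\end{proof}

The bi-graded canonical modules of $B$ and $S$ are
$$\omega_B=B(-r-d_1-\cdots-d_q,\,-q),\qquad \omega=\Ext^g_B(S,\omega_B),$$
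where $g=r+q-\dim S$. Let $\varepsilon$ be the least non-negative integer such that
\begin{equation}\label{eps}
a^*(I^n)\le dn+\varepsilon\quad\text{and}\quad a_i(\omega_n)\le dn+\varepsilon\qquad(n\ge1,\ i\ge2).
\end{equation}
It exists by Lemma \ref{linear}, and it is the number $\max\{\varepsilon(I),\varepsilon^*(I)\}$ of \cite{ht}. Finally, put
$$e_0=\max\{a_X^*(S),a_X^*(\omega)\}.$$
Note that $e_0\ge0$. Indeed, at a prime $\pp$ with $\dim R/\pp=\dim R$ we have $S_\pp=R_\pp[t]$ and $\omega_\pp\cong t\,\omega_{R_\pp}[t]$, so that $H^1_{S_+}(\omega)_0$ does not vanish at $\pp\ne\mm$.

\section{Cohen-Macaulay embeddings of blow-ups}

\noindent The blow-up $Y$ is covered by the charts $\Spec S[1/x_iy_j]_{(0,0)}$, and $S[1/x_iy_j]$ is a Laurent polynomial ring in $x_i,y_j$ over the coordinate ring of the chart. A bi-graded module $F$ defines sheaves $\widetilde F(m,n)=\widetilde F\otimes\OO_Y(m,n)$, with sections $F[1/x_iy_j]_{(m,n)}$ on these charts. In bidegree $(m,n)$, the \v Cech complex of $F$ on the elements $x_iy_j$ consists of $F_{(m,n)}$ followed by the \v Cech complex of this sheaf. Therefore
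\begin{equation}\label{cech}
H^i_\fa(F)_{(m,n)}=
\begin{cases}
\ker\big(F_{(m,n)}\to H^0(Y,\widetilde F(m,n))\big),& i=0,\\
\operatorname{coker}\big(F_{(m,n)}\to H^0(Y,\widetilde F(m,n))\big),& i=1,\\
H^{i-1}(Y,\widetilde F(m,n)),& i\ge2.
\end{cases}
\end{equation}

We use Serre duality in the following form (see \cite[III.7]{har} and \cite[Chapters III and VII]{rd}). {\it Suppose that $Y$ is Cohen-Macaulay of pure dimension $D$, and is closed of codimension $g$ in a smooth projective $k$-variety $Z$. Put $\omega_Y=\mathcal Ext^g_Z(\OO_Y,\omega_Z)$. Then $H^i(Y,\mathcal L^{-1})$ is dual to $H^{D-i}(Y,\omega_Y\otimes\mathcal L)$ for every invertible sheaf $\mathcal L$ and every $i$.}

For $Z$ we take the scheme built from $B$ as $Y$ is built from $S$. This is the projective bundle of $\bigoplus_j\OO(-d_j)$ over $\mathbb P^{r-1}$. It has dimension $r+q-2=D+g$ and canonical sheaf $\widetilde{\omega_B}$ \cite[Exercise III.8.4]{har}. A free resolution of $S$ over $B$ sheafifies to a locally free resolution of $\OO_Y$, so $\omega_Y=\widetilde\omega$.

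\begin{Proposition}\label{vanish}
Let $n>e_0$ and $m>dn+\varepsilon$. Then\par
{\rm(a)} $H^i_\fa(S)_{(m,n)}=0$ for all $i$;\par
{\rm(b)} $H^i_\fa(S)_{(-m,-n)}=0$ for $i\le D$, if $Y$ is equidimensional and Cohen-Macaulay.
\end{Proposition}

\begin{proof}
By Proposition \ref{compare} and \eqref{eps}, $H^i_\fa(S)_{(m,n)}\cong H^i_\mm(I^n)_m=0$. This is (a).

Since $S_{(-m,-n)}=0$, formula \eqref{cech} shows that the space in (b) is zero for $i=0$ and equals $H^{i-1}(Y,\OO_Y(-m,-n))$ for $i\ge1$. Put $j=D+2-i\ge2$. The dual of the latter space is
$$H^{j-1}(Y,\widetilde\omega(m,n))=H^j_\fa(\omega)_{(m,n)}\cong H^j_\mm(\omega_n)_m=0,$$
by \eqref{cech}, Proposition \ref{compare} and \eqref{eps}, in this order.
\end{proof}

We can now prove the main theorem.

\begin{Theorem}[{H\`a--Trung \cite[Theorem 2.2]{ht}}]\label{main}
With $R$, $I$ and $Y$ as in Section 1, suppose that\par
{\rm(i)} the scheme $Y$ is equidimensional and Cohen-Macaulay;\par
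{\rm(ii)} $H^0(Y,\OO_Y)=k$, and $H^i(Y,\OO_Y)=0$ for $0<i<\dim Y$.\par
\noindent If $e>e_0$ and $c>d(I)e+\varepsilon$, then $k[(I^e)_c]$ is Cohen-Macaulay.
\end{Theorem}

\begin{proof}
Let $\zz$ be the list of all monomials in the $x_i$ and $y_j$ of bidegree $(c,e)$. They span $(I^e)_ct^e$, so $A=k[\zz]$ is isomorphic to $k[(I^e)_c]$. The inequalities $e\ge1$ and $c>de$ have two consequences.

First, every member of $\zz$ is divisible by some $x_iy_j$, and all the monomials $x_i^{c-ed_j}y_j^e$ occur in $\zz$. Hence $\zz$ generates $\fa$ up to radical.

Second, a monomial of bidegree $(cs,es)$ is a product of $s$ members of $\zz$: divide its factors $y_j$ into $s$ groups of $e$, and use its factors $x_i$ to bring each group up to bidegree $(c,e)$. Hence $A_s=S_{(cs,es)}$, and $A[1/z]_s=S[1/z]_{(cs,es)}$ for every product $z$ of members of $\zz$ and every $s\in\mathbb Z$.

Taking $s=0$ identifies the charts of $\Proj A$ with an affine cover of $Y$, so $\Proj A\cong Y$ and $\dim A=D+1$. Comparing the \v Cech complexes of $A$ and $S$ on $\zz$ gives
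\begin{equation}\label{diagonal}
H^i_{A_+}(A)_s=H^i_\fa(S)_{(cs,es)}.
\end{equation}
Let $i\le D$. For $s=0$ the right side vanishes by \eqref{cech} and (ii). For $s\ne0$ it vanishes by Proposition \ref{vanish}, because
\begin{equation}\label{range}
e|s|>e_0\quad\text{and}\quad c|s|>de|s|+\varepsilon.
\end{equation}
Thus $H^i_{A_+}(A)=0$ for $i<\dim A$, and $A$ is Cohen-Macaulay.
\end{proof}

\begin{Remark}
The isomorphism $\Proj A\cong Y$ and formula \eqref{diagonal} use only $e\ge1$ and $c>de$. They show that (i) and (ii) hold as soon as one such ring $A$ is Cohen-Macaulay. Moreover, (ii) entered the proof only in degree zero. So under (i) alone, the depth of $k[(I^e)_c]$ is the same for all $e>e_0$ and $c>de+\varepsilon$.
\end{Remark}

\section{Cohen-Macaulay truncated Rees algebras}

\noindent For $e\ge1$ and $c\ge de$, the ideal $J=(I^e)_cR$ is the part of $I^e$ of degree at least $c$. It has positive height and defines the same blow-up $\pi$ as $I$. Its Rees algebra $R[(I^e)_ct]$, called a {\it truncated Rees algebra}, has dimension $D+2$.

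\begin{Theorem}[{H\`a--Trung \cite[Theorem 3.4]{ht}}]\label{truncated}
Suppose that $a^*(R)<0$. Some ring $R[(I^e)_ct]$ with $e\ge1$ and $c\ge d(I)e$ is Cohen-Macaulay if and only if\par
{\rm(i)} the scheme $Y$ is equidimensional and Cohen-Macaulay;\par
{\rm(ii)} $\pi_*\OO_Y=\OO_X$, and $R^i\pi_*\OO_Y=0$ for all $i>0$.\par
\noindent In that case $R[(I^e)_ct]$ is Cohen-Macaulay whenever $e>e_0$ and $c>d(I)e+\varepsilon$.
\end{Theorem}

\begin{proof}
In bidegree $(0,0)$, the \v Cech complex of $S[1/x_l]$ on $y_1,\dots,y_q$ consists of $\OO_X(D_+(x_l))$ followed by the \v Cech complex of $\OO_Y$ on $\pi^{-1}(D_+(x_l))$. So (ii) is equivalent to the condition
\begin{equation}\label{zero}
H^i_{S_+}(S)_0\ \text{ is $\mm$-torsion for all } i.
\end{equation}

Assume (i) and (ii), let $e>e_0$ and $c>de+\varepsilon$, and take $\zz$ as in the proof of Theorem \ref{main}. Consider the rings
$$T=R[\zz]\ \subseteq\ V=\bigoplus_{s\ge0}S_{es}.$$
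Then $T\cong R[(I^e)_ct]$, and its maximal graded ideal is $M=\mm T+\zz T$. Call $m-cs$ the {\it weight} of the bidegree $(m,es)$, so that the $x_i$ have weight one and the members of $\zz$ have weight zero. Splitting monomials as before, we see that $T$ is the part of $V$ of non-negative weight. In particular, $V/T$ is $\mm$-torsion.

We have $H^i_M(V)=H^i_\mm(V)$, because $\zz\subseteq\mm V$. By Lemma \ref{torsion} we have $H^i_M(V/T)=H^i_{(\zz)}(V/T)$, and this is the part of $H^i_{(\zz)}(V)$ of negative weight. Now take the cohomology sequence of $0\to T\to V\to V/T\to0$ in bidegree $(m,n)$, where $n=es$.

If $m\ge cs$, it gives $H^i_M(T)_{(m,n)}\cong H^i_\mm(S_n)_m$. This space is zero: for $s<0$ because $S_n=0$, for $s=0$ because $a^*(R)<0$, and for $s>0$ by \eqref{eps} and \eqref{range}.

If $m<cs$, the sequence reads
$$\cdots\to H^{i-1}_\fa(S)_{(m,n)}\to H^i_M(T)_{(m,n)}\to H^i_\mm(S_n)_m\xrightarrow{\ \rho_i\ }H^i_\fa(S)_{(m,n)}\to\cdots.$$
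Here $\rho_i$ is the map of Proposition \ref{compare}, since the transformation $H^i_M\to H^i_{(\zz)}$ commutes with $V\to V/T$. For $s\ge0$ every $\rho_i$ is bijective, by \eqref{zero} when $s=0$ and because $n>e_0$ when $s>0$. Hence $H^i_M(T)_{(m,n)}=0$. For $s<0$ we have $S_n=0$, so $H^i_M(T)_{(m,n)}\cong H^{i-1}_\fa(S)_{(m,n)}$. As $-m>c|s|$, this vanishes for $i\le D+1$ by \eqref{range} and Proposition \ref{vanish}(b). Thus $H^i_M(T)=0$ for $i<D+2$, and $T$ is Cohen-Macaulay.

The converse is a known local fact (compare \cite{l}), which also follows from Lemma \ref{torsion}. Conditions (i) and (ii) depend only on $\pi$, so we may replace $I$ by $(I^e)_cR$ and assume that $S$ is Cohen-Macaulay, hence equidimensional. Then (i) follows from the description of $S[1/x_iy_j]$ as a Laurent polynomial ring.

For (ii), we show that $N=\bigoplus_iH^i_{S_+}(S)_0$ is zero. If not, let $\pp\subset R$ be minimal in its support, and put $h=\dim R_\pp$. We have $I\subseteq\pp$, since otherwise $S_\pp=R_\pp[t]$ and $N_\pp=0$. The maximal ideal $P=\pp S_\pp+S_+S_\pp$ has height $h+1$. As $N_\pp$ is $\pp R_\pp$-torsion and $S_\pp$ is Cohen-Macaulay, Lemma \ref{torsion} gives
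$$H^i_{S_+}(S_\pp)_0\cong H^i_P(S_\pp)_0=0\qquad(i\le h).$$
The ring $S_\pp/\pp S_\pp$ is a quotient of the associated graded ring of $I_\pp$, so it has dimension at most $h$. By Nakayama's lemma, a lift of a homogeneous system of parameters of this ring generates $S_+S_\pp$ up to radical. Hence $H^i_{S_+}(S_\pp)=0$ for $i>h$. So $N_\pp=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bht} S. Bisui, H.T. H\`a and A.C. Thomas. {\it Fiber invariants of projective morphisms and regularity of powers of ideals}. {\tt arXiv:1901.04425}.
\bibitem{bs} M. Brodmann and R. Sharp. Local cohomology. Cambridge University Press, 1998.
\bibitem{bh} W. Bruns and J. Herzog. Cohen-Macaulay rings. Cambridge University Press, 1993.
\bibitem{ch} M. Chardin. {\it Powers of ideals and the cohomology of stalks and fibers of morphisms}. {\tt arXiv:1009.1271}.
\bibitem{chtv} A. Conca, J. Herzog, N.V. Trung and G. Valla. {\it Diagonal subalgebras of bigraded algebras and embeddings of blow-ups of projective spaces}. Amer. J. Math. {\bf 119} (1997), 859--901.
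\bibitem{cha} S.D. Cutkosky and H.T. H\`a. {\it Arithmetic Macaulayfication of projective schemes}. {\tt arXiv:math/0209156}.
\bibitem{che} S.D. Cutkosky and J. Herzog. {\it Cohen-Macaulay coordinate rings of blowup schemes}. Comment. Math. Helv. {\bf 72} (1997), 605--617.
\bibitem{cht} S.D. Cutkosky, J. Herzog and N.V. Trung. {\it Asymptotic behaviour of the Castelnuovo-Mumford regularity}. Compositio Math. {\bf 118} (1999), 243--261.
\bibitem{ht} H.T. H\`a and N.V. Trung. {\it Asymptotic behaviour of arithmetically Cohen-Macaulay blow-ups}. Trans. Amer. Math. Soc. {\bf 357} (2005), 3655--3672. Numbering as in {\tt arXiv:math/0405214}.
\bibitem{rd} R. Hartshorne. Residues and duality. Lecture Notes in Math. {\bf 20}. Springer-Verlag, 1966.
\bibitem{har} R. Hartshorne. Algebraic geometry. Graduate Texts in Math. {\bf 52}. Springer-Verlag, 1977.
\bibitem{hy} E. Hyry. {\it The diagonal subring and the Cohen-Macaulay property of a multigraded ring}. Trans. Amer. Math. Soc. {\bf 351} (1999), 2213--2232.
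\bibitem{k} V. Kodiyalam. {\it Asymptotic behaviour of Castelnuovo-Mumford regularity}. Proc. Amer. Math. Soc. {\bf 128} (2000), 407--411.
\bibitem{lv} O. Lavila-Vidal. {\it On the diagonals of a Rees algebra}. Ph.D. thesis, Universitat de Barcelona, 1999. {\tt arXiv:math/0407041}.
\bibitem{l} J. Lipman. {\it Cohen-Macaulayness in graded algebras}. Math. Res. Lett. {\bf 1} (1994), 149--157.
\bibitem{stv} A. Simis, N.V. Trung and G. Valla. {\it The diagonal subalgebra of a blow-up algebra}. J. Pure Appl. Algebra {\bf 125} (1998), 305--328.
\bibitem{tw} N.V. Trung and H.-J. Wang. {\it On the asymptotic linearity of Castelnuovo-Mumford regularity}. {\tt arXiv:math/0212161}.
\end{thebibliography}

\end{document}
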